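\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newcommand{\BR}{{\mathbb R}}
\newcommand{\BE}{{\mathbb E}}
\newcommand{\BBX}{{\mathbf X}}
\newcommand{\EE}{{\mathcal E}}
\newcommand{\FF}{{\mathcal F}}
\newcommand{\HH}{{\mathcal H}}
\newcommand{\PP}{{\mathcal P}}
\newcommand{\UU}{{\mathcal U}}
\newcommand{\WW}{{\mathcal W}}
\newcommand{\fch}{{\mathbf 1}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\capa}{\operatorname{cap}}
\newcommand{\supp}{\operatorname{supp}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of existence and uniqueness for parabolic systems
with time-dependent convex obstacles}
\author{Claude}
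\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study a semilinear parabolic system whose solution must stay in a convex
set depending on time and space. Klimsiak, Rozkosz and S\l omi\'nski proved
that this problem has a unique solution, which admits a stochastic
representation and is the limit of the penalization scheme. We give a short
proof that does not use the theory of reflected backward stochastic
differential equations. Two pointwise inequalities, of Kato and of Jensen
type, show that the penalized solutions form a Cauchy sequence in the energy
norm and in capacity.
\end{abstract}

\section{Introduction}

Let $E\subset\BR^d$ be a bounded domain, $E_T=[0,T]\times E$ and
$E_{0,T}=(0,T]\times E$. Suppose that a compact convex set
$D(z)\subset\BR^m$ is attached to each $z=(t,x)\in E_T$. We look for a
function $u$ with $u(z)\in D(z)$ and an $\BR^m$-valued measure $\mu$ such
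that
\begin{equation}\label{eq:pde}
\partial_tu+L_tu=-f_u-\mu,\qquad u(T,\cdot)=\varphi,\qquad
u(t,\cdot)_{|\partial E}=0,
\end{equation}
and $\langle u-h,d\mu\rangle\le0$ for every quasi-continuous $h$ with
$h(z)\in D(z)$. Here
\[
L_t=\frac12\sum_{i,j=1}^d\partial_{x_j}\big(a_{ij}(t,x)\partial_{x_i}\big),
\qquad f_u=f(t,x,u,\sigma\nabla u).
\]
The matrix $a$ is measurable and symmetric,
$\Lambda^{-1}I\le a\le\Lambda I$, and $\sigma=a^{1/2}$.

For $m=1$ this is the parabolic obstacle problem, treated for instance in
\cite{BL,MP,P1,KR1}. For systems, Klimsiak, Rozkosz and S\l omi\'nski
\cite{KRS2} proved existence, uniqueness, a stochastic representation and
convergence of the penalization method. They assume that the data are square
integrable, that $D$ is continuous and bounded, and that some solution of a
linear equation stays uniformly inside $D$. Their proof, the only one we know
of, rests on their theory \cite{KRS1} of reflected backward stochastic
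differential equations (BSDEs) in moving convex regions. That theory
approximates the region by piecewise constant ones and pastes together local
solutions built from the theorem of Gegout-Petit and Pardoux \cite{GP} for a
fixed convex set. In \cite{KRS2} one such equation is solved for each starting
point of the diffusion, and $u$, $\nabla u$ and $\mu$ are then recovered from
this family. Related reflected equations with jumps are studied in
\cite{FOR,NO}.

We work directly with the penalized equations. Freeze the nonlinearity,
$f_u=g$. Let $u_n$ be the penalized solution, $\mu_n$ the penalty term and
$d_n$ the distance from $u_n$ to $D$. The proof rests on two observations.
\begin{enumerate}
\item[(a)] By Kato's inequality, the potentials of all the $|\mu_n|$ lie below
one function of finite energy. Hence the measures $|\mu_n|$ are bounded, tight,
and uniformly small on sets of small capacity.
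\item[(b)] Up to a small error, $u_k(z)$ is an average of points of the sets
$D(z')$ with $z'$ close to $z$. By Jensen's inequality, $d_k(z)$ is small.
\end{enumerate}
Together they give $\sup_n\int d_k\,d|\mu_n|\to0$, and this quantity controls
$u_n-u_k$. The dependence of $f$ on $u$ is restored by the contraction
principle. Only linear results are quoted, and they are listed in
Section~\ref{sec2}.

Several ingredients come from earlier work. The use of an interior ball to
bound the reflection term, and the way two penalized solutions are compared,
are standard for reflected equations \cite{M,GP,KRS1}. Observation (b) is a
vector version of the exponential averaging used for one barrier by El Karoui
et al.\ \cite{EKPPQ}, with convexity in place of the comparison theorem.
Sequences of measures that are uniformly small on sets of small capacity are
called equidiffuse. The notion is due to Brezis and Ponce, and Petitta, Ponce
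and Porretta \cite{PPP} combine it with capacitary estimates in parabolic
problems. The two definitions of a solution are those of \cite{KRS2}.

Theorems \ref{th:main} and \ref{th:prob} below give Theorems 3.8 and 4.5 of
\cite{KRS2} under the same hypotheses, with one necessary correction. The
a priori bound printed there lacks a term, and is false without it (see
Remark \ref{rem:bound}). We assume neither regularity of $\partial E$ nor
continuity of $D$ up to $\partial E$.

\section{Preliminaries}\label{sec2}

We write $|\cdot|$ for the Euclidean norm of vectors and matrices,
$\langle\cdot,\cdot\rangle$ for the scalar product in $\BR^m$, and
$\|\cdot\|$, $(\cdot,\cdot)$ for the norm and scalar product in $L^2(E)$. Put
$H=[L^2(E)]^m$, $V=[H^1_0(E)]^m$, $\HH=L^2(0,T;H)$,
\[
\WW=\{v\in L^2(0,T;V):\partial_tv\in L^2(0,T;V')\},\qquad
\UU=C([0,T];H)\cap L^2(0,T;V).
\]
The space $\WW$ has its usual norm, and
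$\|v\|_\UU^2=\sup_t\|v(t)\|^2+\int_0^T\|\sigma\nabla v\|^2dt$. The same letters
denote the corresponding spaces of scalar functions. An integrable function
$\gamma$ is identified with the measure $\gamma\,dt\,dx$.

\subsection{Convex sets}

Let $\rho$ be the Hausdorff distance and $\Pi$ the projection onto a compact
convex set $D$. The map $\Pi$ is $1$-Lipschitz, and
\begin{equation}\label{eq:proj}
\langle y-h,\Pi y-y\rangle\le\langle\Pi y-h,\Pi y-y\rangle\le0,
\qquad y\in\BR^m,\ h\in D.
\end{equation}
Suppose that $D$ contains the ball $\bar B(b,\varepsilon)$ and has diameter at
most $R$. Then for $y\notin D$,
\begin{equation}\label{eq:ball}
|y-b|>\varepsilon,\qquad
\Big\langle\frac{y-b}{|y-b|},\Pi y-y\Big\rangle
\le-\frac{\varepsilon}{R}\,|\Pi y-y|.
\end{equation}
Indeed, write $y-\Pi y=re$ with $r>0$ and $|e|=1$. Taking
$h=b+\varepsilon e$ in \eqref{eq:proj} gives
$\langle y-b,e\rangle\ge\varepsilon+r$. Moreover $|y-b|\le R+r$ and
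$(\varepsilon+r)/(R+r)\ge\varepsilon/R$.

\subsection{Linear equations and capacity}

Put $\PP=-\partial_t-L_t$. For $\psi\in H$ and $\gamma\in\HH$ the problem
\begin{equation}\label{eq:lin}
\PP v=\gamma,\qquad v(T)=\psi
\end{equation}
has a unique solution $v\in\WW$, and
$\|v\|_\WW\le C(\|\psi\|+\|\gamma\|_\HH)$. The space $\WW$ embeds continuously
in $\UU$, and $C_c^\infty(E_T)$ is dense in $\WW$ (see \cite{L,DPP}). For
$v\in\UU$ and $\eta\in\WW$ set
\[
\EE_t(v,\eta)=(v(t),\eta(t))+\int_t^T\Big(\langle\partial_s\eta,v\rangle_{V',V}
+\tfrac12(\sigma\nabla v,\sigma\nabla\eta)\Big)ds .
\]
Then $|\EE_t(v,\eta)|\le C\|v\|_\UU\|\eta\|_\WW$, and the solution of
\eqref{eq:lin} satisfies
\begin{gather}
\EE_t(v,\eta)=(\psi,\eta(T))+\int_t^T(\gamma,\eta)\,ds,\label{eq:weak}\\
\|v(t)\|^2+\int_t^T\|\sigma\nabla v\|^2ds
=\|\psi\|^2+2\int_t^T(\gamma,v)\,ds.\label{eq:energy}
\end{gather}

For open $U\subset\BR\times E$, let $\capa(U)$ be the infimum of the
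$\WW$-norms, taken over the whole time axis, of functions $\eta\ge\fch_U$
a.e. For other sets take the infimum over open supersets. This capacity is
countably subadditive. A property holds \emph{q.e.} if it fails only on a set
of capacity zero. A function is \emph{quasi-continuous} if it is continuous on
the complements of open sets of arbitrarily small capacity. A finite measure is
\emph{smooth} if it charges no set of capacity zero. By Pierre's comparison of
$\capa^2$ with the equilibrium capacity of $\PP$ (\cite{P2}; see also
\cite[Section 3]{KR2}), these terms mean the same as in \cite{KRS2}. We use two
estimates.
\begin{enumerate}
\item[(L1)] Each $v\in\WW$ has a quasi-continuous version on $E_T$, unique
q.e., which we always choose. It satisfies
$\capa\{|v|>\lambda\}\le C\|v\|_\WW/\lambda$ (see \cite{P2,DPP}).
\item[(L2)] If $v$ solves \eqref{eq:lin} with $\psi=0$, then
$\capa\{|v|>\lambda\}\le C(\|\gamma\|_{L^1}/\lambda)^{1/2}$ for
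$\lambda\ge\|\gamma\|_{L^1}$. This is \cite[Theorem 2.2]{PPP} with $p=2$,
applied on a larger time interval to $v/\|\gamma\|_{L^1}$.
\end{enumerate}

\subsection{Markov processes}

Extend $a$ by the identity matrix outside $E_T$. Let $(X,P_z)$, $z=(s,x)$, be
the diffusion generated by $L_t$ and started from $x$ at time $s$. Let $\zeta$
be the time it takes to leave $E$, and put $\tau=\zeta\wedge(T-s)$. Set
$\BBX_t=(s+t,X_{s+t})$ for $t<\zeta$ and $\BBX_t=\Delta$ afterwards. All
functions vanish at $\Delta$, so
$\varphi(\BBX_\tau)=\varphi(X_T)\fch_{\{T-s<\zeta\}}$. Processes are always
stopped at $\tau$. We write $(\FF_t)$ for the usual filtration and $B$ for the
Brownian motion $\int\sigma^{-1}(\BBX)\,dM$, where $M$ is the martingale part
of $X$. With $p$ the Green function of $\PP$ in $E$, put
\[
G\nu(z)=\int_{(s,T]\times E}p(z,z')\,\nu(dz').
\]
For a function $\gamma$ this means
$G\gamma(z)=\BE_z\int_0^\tau\gamma(\BBX_t)\,dt$. The following facts are known.
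\begin{enumerate}
\item[(L3)] For bounded $\gamma$, the function
$\eta(z')=\int_{E_T}\gamma(z)p(z,z')\,dz$ is bounded and continuous, belongs to
$\WW$, and solves $\partial_t\eta-L_t\eta=\gamma$, $\eta(0)=0$ (see \cite{A}).
The Gaussian upper bound of \cite{A} and the strong Markov property give, for
each $r>0$,
\begin{equation}\label{eq:exit}
\lim_{\delta\downarrow0}\,\sup_z
P_z\Big(\sup_{t\le\delta}|X_{s+t}-x|\ge r\Big)=0 .
\end{equation}
\item[(L4)] For q.e.\ $z$, $P_z$-a.s., the path avoids a given set of capacity
zero, and a given quasi-continuous function is continuous along it on
$[0,\tau)$. For q.e.\ $z$ the solution of \eqref{eq:lin} satisfies, $P_z$-a.s.,
\begin{equation}\label{eq:rep}
v(\BBX_t)=\psi(\BBX_\tau)+\int_t^\tau\gamma(\BBX_r)\,dr
-\int_t^\tau\sigma\nabla v(\BBX_r)\,dB_r,\qquad 0\le t\le\tau
\end{equation}
(see \cite{KR1}, and \cite{O1,T} for the underlying Fukushima decomposition).
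\item[(L5)] If $\nu$ is a positive smooth measure on $E_{0,T}$, then
$G\nu<\infty$ q.e. There is a unique positive predictable additive functional
$A^\nu$, with no jump at $\zeta$, such that for every Borel $F\ge0$,
\[
\BE_z\int_0^\tau F(\BBX_t)\,dA^\nu_t=G(F\nu)(z)\quad\text{q.e.}
\]
It determines $\nu$. This is the Revuz correspondence (see
\cite[Section 2]{KR1} and \cite{O2,K}).
\end{enumerate}
For a smooth vector measure $\mu=\theta|\mu|$, $|\theta|=1$, we put
$A^\mu=\int\theta(\BBX)\,dA^{|\mu|}$. The functionals of the measures
$(\mu^i)^\pm$ are then $\int(\theta^i)^\pm(\BBX)\,dA^{|\mu|}$.

By (L5), $G|\nabla v|^2<\infty$ q.e., so the stochastic integral in
\eqref{eq:rep} is a square integrable martingale for q.e.\ $z$. In particular,
$v(z)=\BE_z\psi(\BBX_\tau)+G\gamma(z)$ q.e. Apply It\^o's formula to the convex
function $\sqrt{\delta^2+|y|^2}-\delta$, whose gradient is bounded. This gives
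Kato's inequality in the form
\begin{equation}\label{eq:kato}
\sqrt{\delta^2+|v(z)|^2}-\delta\le\BE_z|\psi(\BBX_\tau)|
+G\Big(\frac{\langle v,\gamma\rangle}{\sqrt{\delta^2+|v|^2}}\Big)(z)
\quad\text{q.e.}
\end{equation}
By dominated convergence it also holds for $\delta=0$, with $0/0=0$.

\section{Variational solutions}\label{sec3}

The following hypotheses are in force from now on.
\begin{enumerate}
\item[(A1)] $\varphi\in H$, and $\varphi(x)\in D(T,x)$ for all $x\in E$.
\item[(A2)] $f$ is measurable and $f(\cdot,\cdot,0,0)\in\HH$.
\item[(A3)] $|f(z,y,q)-f(z,y',q')|\le\alpha|y-y'|+\beta|q-q'|$.
\item[(D1)] $D$ is $\rho$-continuous on $E_T$, and all the sets $D(z)$ lie in
one ball $\bar B(0,R/2)$.
\item[(D2)] There are $\varepsilon>0$, $\varphi_*\in H$ and $f_*\in\HH$ such
that the solution of $\PP u_*=f_*$, $u_*(T)=\varphi_*$ satisfies
$\bar B(u_*(z),\varepsilon)\subset D(z)$ for a.e.\ $z$.
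\end{enumerate}
We call a function $h$ \emph{admissible} if it is quasi-continuous on $E_{0,T}$
and $h(z)\in D(z)$ q.e.\ there. We write $\Pi v$ for the function
$z\mapsto\Pi_{D(z)}v(z)$.

\begin{definition}\label{def:var}
A pair $(u,\mu)$ is a \emph{variational solution} of OP$(\varphi,f,D)$ if
\begin{enumerate}
\item[(a)] $u\in\UU$ is quasi-continuous on $E_T$, and $\mu$ is a smooth
$\BR^m$-valued measure on $E_{0,T}$;
\item[(b)] for all $t\in[0,T]$ and all bounded $\eta\in\WW$ with $\eta(0)=0$,
\begin{equation}\label{eq:var}
\EE_t(u,\eta)=(\varphi,\eta(T))+\int_t^T(f_u,\eta)\,ds
+\int_{(t,T]\times E}\langle\eta,d\mu\rangle;
\end{equation}
\item[(c)] $u$ is admissible, and
$\int_{(t,T]\times E}\langle u-h,d\mu\rangle\le0$ for all $t\in(0,T)$ and all
admissible $h$.
\end{enumerate}
\end{definition}

\begin{remark}\label{rem:def}
By \eqref{eq:var}, $u$ determines $\mu$. All terms in \eqref{eq:var} except the
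last are continuous in $t$, so $\mu$ charges no set $\{t\}\times E$. In (c) we
may replace $h$ by $u+\chi(h-u)$, where $\chi\in C_c(E_{0,T})$ and
$0\le\chi\le1$. Hence the inequality in (c) says that
$\langle u-h,d\mu\rangle$ is a nonpositive measure. By (L5), it follows that
for q.e.\ $z$, $P_z$-a.s.,
\begin{equation}\label{eq:pathmin}
\langle(u-h)(\BBX_t),dA^\mu_t\rangle\le0\quad\text{on }[0,\tau],
\end{equation}
and that $A^\mu$ has no jump at $\tau$.
\end{remark}

We first treat the case where $f=g\in\HH$ does not depend on $u$, starting with
uniqueness.

\begin{lemma}\label{lem:semi}
Let $(u,\mu)$ be a variational solution of {\rm OP}$(\varphi,g,D)$. Put
$Y_t=u(\BBX_t)$ for $t<\tau$ and $Y_\tau=\varphi(\BBX_\tau)$. For q.e.\ $z$
there is a c\`adl\`ag $P_z$-martingale $N$ such that
\begin{equation}\label{eq:semi}
Y_t=Y_0-\int_0^tg(\BBX_r)\,dr-A^\mu_t+N_t,\qquad0\le t\le\tau.
\end{equation}
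\end{lemma}

\begin{proof}
Let $v$ solve $\PP v=g$, $v(T)=\varphi$. Take $\gamma$ and $\eta$ as in (L3).
By \eqref{eq:weak}, \eqref{eq:var} and Fubini's theorem,
\[
\int\langle\gamma,u-v\rangle\,dz=\EE_0(u-v,\eta)
=\int\langle\eta,d\mu\rangle=\int\langle\gamma,G\mu\rangle\,dz .
\]
Thus $u-v=G\mu$ a.e. Since $X$ has a transition density, the Markov property
gives, for a.e.\ $t$,
\[
(u-v)(\BBX_t)\fch_{\{t<\tau\}}
=\BE_z(A^\mu_\tau\mid\FF_t)-A^\mu_{t\wedge\tau}\quad P_z\text{-a.s.}
\]
Both sides are right-continuous, so they agree for all $t$. Now add
\eqref{eq:rep} for $v$.
\end{proof}

\begin{proposition}\label{prop:uniq}
For $g\in\HH$, {\rm OP}$(\varphi,g,D)$ has at most one variational solution.
\end{proposition}

\begin{proof}
Given two solutions, let $Y$, $A$ and $N$ be the differences of the
corresponding processes in \eqref{eq:semi}. The process $Y$ is bounded and
continuous on $[0,\tau)$, and $Y_\tau=0$. Use \eqref{eq:pathmin} for each
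solution, with $h$ equal to the other. As $A$ has no jump at $\tau$, we get
$\langle Y_{t-},dA_t\rangle\le0$. By It\^o's formula,
\[
d|Y_t|^2=2\langle Y_{t-},dN_t\rangle-2\langle Y_{t-},dA_t\rangle
+\sum_id[Y^i]_t .
\]
So $|Y|^2$ is a bounded local submartingale, hence a submartingale, and it
vanishes at $\tau$. Therefore $Y_0=0$, that is, $u_1=u_2$ q.e. Then
$\mu_1=\mu_2$ by Remark \ref{rem:def}.
\end{proof}

Fix $g\in\HH$. Let $u_n=S_ng\in\WW$ be the solution of
\begin{equation}\label{eq:pen}
\PP u_n=g+\mu_n,\qquad \mu_n=n(\Pi u_n-u_n),\qquad u_n(T)=\varphi .
\end{equation}
It exists and is unique by Picard iteration, because the penalty is Lipschitz
in $u_n$. Put $d_n(z)=\dist(u_n(z),D(z))$, and let $w\in\WW$ be the scalar
solution of
\[
\PP w=|g-f_*|,\qquad w(T)=|\varphi-\varphi_*| .
\]

\begin{lemma}\label{lem:kato}
We have
\begin{equation}\label{eq:dom}
|u_n-u_*|+\frac\varepsilon R\,G|\mu_n|\le w\quad\text{q.e.}
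\end{equation}
Moreover, for all scalar $\eta\in\WW$, Borel $\Gamma\subset E_T$ and
$w'\in C_c^\infty(E_T)$,
\begin{gather}
\int\eta\,d|\mu_n|\le C\|\eta\|_\WW,\qquad
|\mu_n|(\Gamma)\le C\capa(\Gamma),\label{eq:diffuse}\\
|\mu_n|(E_T)\le C,\qquad
|\mu_n|(E_T\setminus\supp w')\le C\|w-w'\|_\WW.\label{eq:tight}
\end{gather}
The constant $C$ does not depend on $n$, and depends on $g$ only through an
upper bound for $\|w\|_\WW$. In particular, the sequence $(|\mu_n|)$ is tight.
\end{lemma}

\begin{proof}
Apply \eqref{eq:kato} with $\delta=0$ to $u_n-u_*$, for which
$\gamma=g-f_*+\mu_n$. Estimating the term with $\mu_n$ by \eqref{eq:ball} gives
\eqref{eq:dom}.

The function $v=G|\mu_n|$ solves $\PP v=|\mu_n|$, $v(T)=0$. By \eqref{eq:weak},
\[
\int\eta\,d|\mu_n|=\EE_0(v,\eta)\le C\|v\|_\UU\|\eta\|_\WW .
\]
By \eqref{eq:energy}, \eqref{eq:dom} and this bound with $\eta=w$,
\[
\|v\|_\UU^2\le4\int v\,d|\mu_n|\le\frac{4R}{\varepsilon}\int w\,d|\mu_n|
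\le C\|v\|_\UU\|w\|_\WW .
\]
Thus $\|v\|_\UU\le C\|w\|_\WW$, which proves the first inequality in
\eqref{eq:diffuse}. The second follows from it and the definition of $\capa$.

By \eqref{eq:ball} and \eqref{eq:dom}, $\mu_n$ is carried by
$\{w>\varepsilon\}$. Hence $\varepsilon|\mu_n|(E_T)\le\int w\,d|\mu_n|\le C$.
Finally, $\{w>\varepsilon\}\setminus\supp w'\subset\{|w-w'|>\varepsilon\}$, so
the last bound follows from \eqref{eq:diffuse} and (L1).
\end{proof}

\begin{lemma}\label{lem:jensen}
As $k\to\infty$, we have $d_k\to0$ q.e.\ and
\[
r_k:=\sup_n\int d_k\,d|\mu_n|\to0 .
\]
\end{lemma}

\begin{proof}
Write \eqref{eq:pen} as $(\PP+k)u_k=k\Pi u_k+g$. By \eqref{eq:rep} and the
product rule for $e^{-kt}u_k(\BBX_t)$, for q.e.\ $z$,
\[
u_k(z)=\BE_z\Big(\int_0^\tau ke^{-kt}\,\Pi u_k(\BBX_t)\,dt
+e^{-k\tau}\varphi(\BBX_\tau)\Big)
+\BE_z\int_0^\tau e^{-kt}g(\BBX_t)\,dt .
\]
Let $\xi$ be an independent exponential time of rate $k$, and put
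$D(\Delta)=\{0\}$. The first term is the mean of a random point of
$D(\BBX_{\xi\wedge\tau})$. The norm of the second is at most $k^{-1/2}+Gq_k(z)$,
where $q_k=(|g|-\sqrt k)^+$. Since $\dist(\cdot,D(z))$ is convex and
$1$-Lipschitz, Jensen's inequality gives
\begin{equation}\label{eq:dist}
d_k\le\omega_k+k^{-1/2}+Gq_k\quad\text{q.e.},\qquad
\omega_k(z)=\BE_z\,\rho\big(D(\BBX_{\xi\wedge\tau}),D(z)\big)\le R .
\end{equation}

Let $K\subset E_T$ be compact and $\kappa>0$. By (D1) there is $r>0$ with the
following property: if $(s,x)\in K$, $s'\in[0,T]$ and $|s'-s|,|x'-x|\le r$,
then $x'\in E$ and $\rho(D(s',x'),D(s,x))\le\kappa$. Hence, for $z\in K$ and
$\delta\le r$,
\[
\omega_k(z)\le\kappa+Re^{-k\delta}
+R\,P_z\Big(\sup_{t\le\delta}|X_{s+t}-x|\ge r\Big).
\]
By \eqref{eq:exit}, $\omega_k\to0$ uniformly on $K$. Also $Gq_k\downarrow0$
wherever $G|g|<\infty$. Thus $d_k\to0$ q.e.

Since $\|Gq_k\|_\WW\le C\|q_k\|_\HH$, \eqref{eq:dist} and Lemma \ref{lem:kato}
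yield
\[
r_k\le C\Big(\sup_K\omega_k+k^{-1/2}+\|q_k\|_\HH\Big)
+R\sup_n|\mu_n|(E_T\setminus K).
\]
The first term tends to zero. By tightness, the choice of $K$ makes the second
arbitrarily small.
\end{proof}

\begin{proposition}\label{prop:exist}
For $g\in\HH$, the sequence $S_ng$ converges in $\UU$ and in capacity to a
function $u=Sg$. There is a measure $\mu$ such that $(u,\mu)$ is a variational
solution of {\rm OP}$(\varphi,g,D)$, and \eqref{eq:var} holds for all bounded
$\eta\in\WW$.
\end{proposition}

\begin{proof}
\emph{Step 1: the function.} Put $v=u_n-u_k$. By \eqref{eq:proj},
$\langle u_n-\Pi u_k,\mu_n\rangle\le0$, so
$\langle v,\mu_n\rangle\le d_k|\mu_n|$. Exchanging $n$ and $k$, we see that
\[
\gamma:=\langle v,\mu_n-\mu_k\rangle^+\le d_k|\mu_n|+d_n|\mu_k|,
\qquad\|\gamma\|_{L^1}\le r_n+r_k .
\]
By \eqref{eq:energy}, and by \eqref{eq:kato} with $\delta=1$,
\[
\|v\|_\UU^2\le4(r_n+r_k),\qquad
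\sqrt{1+|v|^2}-1\le G\Big(\frac{\gamma}{\sqrt{1+|v|^2}}\Big)\quad\text{q.e.}
\]
The function under $G$ is at most $|\mu_n|+|\mu_k|\in\HH$, and its $L^1$ norm
is at most $r_n+r_k$. So (L2) gives $\capa\{|u_n-u_k|>\lambda\}\to0$ as
$n,k\to\infty$, for each $\lambda>0$.

Thus $(u_n)$ is Cauchy in $\UU$ and in capacity. By subadditivity, a
subsequence converges uniformly outside open sets of arbitrarily small
capacity. The limit $u\in\UU$ is therefore quasi-continuous, and $u_n\to u$ in
capacity. By Lemma \ref{lem:jensen}, $u$ is admissible. Consequently
$|\Pi u_n-u|\le|u_n-u|$ q.e., and $\Pi u_n\to u$ in capacity as well.

\emph{Step 2: the measure.} By \eqref{eq:tight} and Prokhorov's theorem, along
a subsequence $\mu_n$ converges to a finite measure $\mu$ on $E_T$, when tested
with bounded continuous functions. The total variation of an open set is lower
semicontinuous, so $|\mu|\le C\capa$ by \eqref{eq:diffuse}. In particular $\mu$
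is smooth. We claim that
\begin{equation}\label{eq:limit}
\int\langle F_n,d\mu_n\rangle\to\int\langle F,d\mu\rangle
\end{equation}
whenever the $F_n$ are uniformly bounded and converge in capacity to a bounded
quasi-continuous $F$. Indeed, for each $\lambda>0$,
\[
\int|F_n-F|\,d|\mu_n|\le C\lambda+C\capa\{|F_n-F|>\lambda\},
\]
so we may assume $F_n=F$. By Tietze's theorem, $F$ agrees outside an open set
$U$ of arbitrarily small capacity with a continuous function having the same
bound. Replacing $F$ by this function changes all the integrals by at most
$C\capa(U)$. This proves \eqref{eq:limit}.

\emph{Step 3: the equation and minimality.} Let $\eta\in\WW$ be bounded. By
\eqref{eq:weak} for $u_n$ and \eqref{eq:limit},
\begin{equation}\label{eq:zero}
\EE_0(u,\eta)=(\varphi,\eta(T))+\int_0^T(g,\eta)\,ds
+\int_{E_T}\langle\eta,d\mu\rangle .
\end{equation}
For $t<T$, replace $\eta(s,x)$ by $\min\{1,j(s-t)^+\}\,\eta(s,x)$ and let
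$j\to\infty$. Since $u\in C([0,T];H)$, we obtain \eqref{eq:var}. For $t=T$,
\eqref{eq:var} holds because $u(T)=\varphi$. Comparing \eqref{eq:zero} with
\eqref{eq:var} at $t=0$ shows that $\mu$ is carried by $E_{0,T}$.

Finally, let $h$ be admissible and $0\le\chi\in C_c(E_{0,T})$. By
\eqref{eq:proj}, $\int\chi\langle\Pi u_n-h,d\mu_n\rangle\le0$. By
\eqref{eq:limit}, $\int\chi\langle u-h,d\mu\rangle\le0$. This is condition (c).
\end{proof}

\begin{theorem}\label{th:main}
Assume {\rm(A1)--(A3), (D1), (D2)}.
\begin{enumerate}
\item[\rm(i)] {\rm OP}$(\varphi,f,D)$ has exactly one variational solution
$(u,\mu)$.
\item[\rm(ii)] For each $n$ there is exactly one $u_n\in\WW$ with
\[
\PP u_n=f_{u_n}+\mu_n,\qquad\mu_n=n(\Pi u_n-u_n),\qquad u_n(T)=\varphi .
\]
We have $u_n\to u$ in $C([0,T];H)$ and in $L^2(0,T;V)$. Moreover,
$\int F\,d\mu_n\to\int F\,d\mu$ for every bounded continuous $F$ on $E_T$. In
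particular, $\mu_n\to\mu$ weakly$^*$ on $E_{0,T}$.
\item[\rm(iii)] There is $C=C(\alpha,\beta,\Lambda,T)$ such that $u$ and all
the $u_n$ satisfy
\begin{equation}\label{eq:bound}
\sup_{t\le T}\|u(t)\|^2+\int_0^T\|\nabla u\|^2dt\le
C\big(\|\varphi\|^2+\|f(\cdot,\cdot,0,0)\|_\HH^2+\|u_*\|_\WW^2\big).
\end{equation}
If $0\in D(z)$ for all $z$, the last term can be omitted.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $\lambda=2+8(\alpha^2+\beta^2)$ and give $\HH$ the equivalent norm
$\|g\|_\lambda^2=\int_0^Te^{\lambda s}\|g\|^2ds$. Let $v=S_ng-S_ng'$. Since
$\Pi$ is $1$-Lipschitz, the difference of the two penalty terms has nonpositive
scalar product with $v$. The energy identity with weight $e^{\lambda s}$
therefore gives
\[
e^{\lambda t}\|v(t)\|^2+\int_t^Te^{\lambda s}
\big(\lambda\|v\|^2+\|\sigma\nabla v\|^2\big)ds
\le2\int_t^Te^{\lambda s}(g-g',v)\,ds .
\]
Using $2(g-g',v)\le\frac2\lambda\|g-g'\|^2+\frac\lambda2\|v\|^2$, we get
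\begin{equation}\label{eq:contr}
e^{\lambda t}\|v(t)\|^2+\int_t^Te^{\lambda s}
\big(\|v\|^2+\|\sigma\nabla v\|^2\big)ds\le\frac2\lambda\|g-g'\|_\lambda^2 .
\end{equation}
By Proposition \ref{prop:exist}, the same holds for $v=Sg-Sg'$. By (A2) and
(A3), the maps $\Phi_ng=f_{S_ng}$ and $\Phi g=f_{Sg}$ are thus contractions of
$(\HH,\|\cdot\|_\lambda)$ with constant $1/2$, and $\Phi_n\to\Phi$ pointwise.
Their fixed points $g_n$ and $g$ satisfy
\[
\|g_n-g\|_\lambda\le2\|\Phi_ng-\Phi g\|_\lambda\to0 .
\]

A pair $(u,\mu)$ solves OP$(\varphi,f,D)$ if and only if it solves
OP$(\varphi,f_u,D)$. By Propositions \ref{prop:uniq} and \ref{prop:exist}, this
means that $u=Sg$ for the fixed point $g$, with $\mu$ the associated measure.
This proves (i).

In the same way, $u_n=S_ng_n$ is the only solution of the problem in (ii). By
\eqref{eq:contr},
\[
\|u_n-u\|_\UU\le C\|g_n-g\|_\lambda+\|S_ng-Sg\|_\UU\to0 .
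\]
The functions $w$ associated with the $g_n$ converge in $\WW$. So
\eqref{eq:tight} shows that the present measures $|\mu_n|$ are bounded and
tight. By \eqref{eq:weak} and \eqref{eq:zero},
$\int F\,d\mu_n\to\int F\,d\mu$ for $F\in C_c^\infty(E_T)$, and hence for all
bounded continuous $F$. This proves (ii).

For (iii), put $v=u_n-u_*$. By \eqref{eq:proj}, $\langle v,\mu_n\rangle\le0$,
so \eqref{eq:energy} gives
\[
\|v(t)\|^2+\int_t^T\|\sigma\nabla v\|^2ds
\le\|\varphi-\varphi_*\|^2+2\int_t^T(f_{u_n}-f_*,v)\,ds .
\]
We have $\|\varphi_*\|+\|f_*\|_{L^2(0,T;V')}\le C\|u_*\|_\WW$. Hence (A3),
Young's inequality and Gronwall's lemma give \eqref{eq:bound} for $u_n$, and
then for $u$. If $0\in D(z)$ for all $z$, the same computation works with $0$
in place of $u_*$.
\end{proof}

\begin{remark}\label{rem:bound}
In \cite[Theorem 3.8(ii)]{KRS2} the right-hand side of \eqref{eq:bound} is
written as $C(\|\varphi\|^2+\|f(\cdot,\cdot,0,0)\|_\HH^2)$, with $C$ depending
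on $\|u_*\|_\WW$. This cannot hold in general. Take $m=1$, $a=I$, $\varphi=0$,
$f=0$, a function $u_*\in C_c^\infty((0,T)\times E)$ with maximum $2$, and
$D=[u_*-1,u_*+1]$. All the hypotheses of \cite{KRS2} hold with
$\varepsilon=1/2$. The stated bound would give $u=0$, whereas $u\ge u_*-1>0$
a.e.\ on a nonempty open set.
\end{remark}

\section{Probabilistic solutions of the obstacle problem}\label{sec4}

We now show that the pair constructed above also solves the problem along the
paths of $\BBX$.

\begin{definition}\label{def:prob}
A pair $(u,\mu)$ is a \emph{probabilistic solution} of OP$(\varphi,f,D)$ if
\begin{enumerate}
\item[(a)] $u$ is admissible, $f_u$ is integrable, $\mu$ is a smooth measure on
$E_{0,T}$, and the additive functionals of the measures $(\mu^i)^\pm$ are
continuous;
\item[(b)] for q.e.\ $z\in E_{0,T}$, $P_z$-a.s., for $0\le t\le\tau$,
\begin{equation}\label{eq:bsde}
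u(\BBX_t)=\varphi(\BBX_\tau)+\int_t^\tau f_u(\BBX_r)\,dr+A^\mu_\tau-A^\mu_t
-\int_t^\tau\sigma\nabla u(\BBX_r)\,dB_r;
\end{equation}
\item[(c)] for each admissible $h$ and q.e.\ $z\in E_T$,
$\int_0^\tau\langle(u-h)(\BBX_t),dA^\mu_t\rangle\le0$, $P_z$-a.s.
\end{enumerate}
\end{definition}

\begin{proposition}\label{prop:uniqprob}
{\rm OP}$(\varphi,f,D)$ has at most one probabilistic solution.
\end{proposition}

\begin{proof}
Given two solutions, put $Y=(u_1-u_2)(\BBX)$,
$Z=\sigma\nabla(u_1-u_2)(\BBX)$ and $A=A^{\mu_1}-A^{\mu_2}$. Apply (c) to $u_1$
with $h=u_1+\chi(u_2-u_1)$, where $\chi$ runs through a countable dense set of
continuous functions of time with values in $[0,1]$. Do the same for $u_2$.
This gives $\langle Y_t,dA_t\rangle\le0$ on $[0,\tau]$. By (A3),
\[
2\langle Y,(f_{u_1}-f_{u_2})(\BBX)\rangle\le\lambda|Y|^2+|Z|^2,
\qquad\lambda=2\alpha+\beta^2 .
\]
By It\^o's formula, $e^{\lambda t}|Y_t|^2$ is a bounded local submartingale
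vanishing at $\tau$. Hence $Y=0$, and so $u_1=u_2$ q.e. Then \eqref{eq:bsde}
gives $Z=0$ and $A=0$. By (L5), $\mu_1=\mu_2$.
\end{proof}

\begin{theorem}\label{th:prob}
Under the assumptions of Theorem \ref{th:main}, the variational solution
$(u,\mu)$ is the unique probabilistic solution of {\rm OP}$(\varphi,f,D)$.
\end{theorem}

\begin{proof}
Uniqueness is Proposition \ref{prop:uniqprob}, and (c) follows from
\eqref{eq:pathmin}. It remains to identify the martingale $N$ in
\eqref{eq:semi} and to show that $A^\mu$ is continuous.

Put $g=f_u$, and let $u_n=S_ng$ and $\mu_n$ be as in \eqref{eq:pen}. By
Proposition \ref{prop:exist}, we can pass to a subsequence along which
$u_n\to u$ q.e.\ and the function $\gamma=\sum_n|\sigma\nabla(u_n-u)|^2$ is
integrable. For q.e.\ $z$ we have $G\gamma(z)<\infty$. By Doob's inequality,
$\int\sigma\nabla u_n(\BBX)\,dB$ then converges uniformly to
$\int\sigma\nabla u(\BBX)\,dB$, $P_z$-a.s. By (L4), $P_z$-a.s.\ we also have
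$u_n(\BBX_t)\to u(\BBX_t)$ for all $t\le\tau$. In particular,
$u(\BBX_\tau)=\varphi(\BBX_\tau)$. Using \eqref{eq:rep} and then
\eqref{eq:semi}, we obtain for all $t\le\tau$
\begin{align*}
\int_0^t\mu_n(\BBX_r)\,dr
&=u_n(z)-u_n(\BBX_t)-\int_0^tg(\BBX_r)\,dr
+\int_0^t\sigma\nabla u_n(\BBX_r)\,dB_r\\
&\longrightarrow K_t:=A^\mu_t-N_t+\int_0^t\sigma\nabla u(\BBX_r)\,dB_r .
\end{align*}
The process $K$ is predictable, being a pointwise limit of continuous adapted
processes. By Fatou's lemma and \eqref{eq:dom}, its expected total variation is
at most $Rw(z)/\varepsilon$. Thus $K-A^\mu$ is a predictable martingale of
finite variation starting from zero, and so it vanishes. Hence
$N=\int\sigma\nabla u(\BBX)\,dB$, and \eqref{eq:semi} becomes \eqref{eq:bsde}.

Since $u(\BBX)$ is continuous on $[0,\tau)$, \eqref{eq:bsde} shows that $A^\mu$
is continuous there. By Remark \ref{rem:def}, it has no jump at $\tau$. As
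$dA^\mu=\theta(\BBX)\,dA^{|\mu|}$ with $|\theta|=1$, the functional $A^{|\mu|}$
is continuous. So are the functionals of the measures $(\mu^i)^\pm$.
\end{proof}

Boundedness of the sets $D(z)$ is used in \eqref{eq:ball}, in \eqref{eq:dist},
in the passage to the limit and in both uniqueness proofs. The case of
unbounded obstacles, raised at the end of \cite{KRS2}, is not covered here.

\end{document}
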